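\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}

\title[A short proof of the energy transfer]{A short proof of the energy transfer
towards large wavenumbers for 4-wave kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Following Escobedo and Vel\'azquez, Staffilani and Tran showed that radial solutions
of 4-wave kinetic equations with general convex dispersion relations send their energy
to infinite wavenumbers. We give a short, self-contained proof of their theorem,
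including global existence and the conservation laws. The proof needs neither their
power-law bounds on the dispersion relation nor their hypotheses on the initial
support, and it applies to every solution. Solutions take values in measures, and we
show that this cannot be avoided.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In wave turbulence theory, the spectrum of a weakly nonlinear wave field evolves by a
kinetic equation whose collisions are the resonances between waves. The subject goes
back to Peierls \cite{Peierls}, Hasselmann \cite{Hasselmann}, Benney--Saffman
\cite{BS} and Zakharov; accounts of it can be found in \cite{ZLF,Nazarenko}.

This paper concerns radial solutions of
\begin{equation}\label{4wave}
\begin{aligned}
\partial_t f&=\mathcal Q[f],\qquad f(0,k)=f_0(k),\qquad k\in\mathbb R^3,\quad t\ge0,\\
\mathcal Q[f](k_1)&=\iiint_{\mathbb R^9}\dd k_2\,\dd k_3\,\dd k_4\,
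\delta(k_1+k_2-k_3-k_4)\,\delta(\omega_1+\omega_2-\omega_3-\omega_4)\\
&\qquad\qquad\times\big[f_3f_4(f_1+f_2)-f_1f_2(f_3+f_4)\big],
\end{aligned}
\end{equation}
with $f_j=f(k_j)$ and $\omega_j=\omega(|k_j|)$.

For $\omega=|k|^2$, Escobedo and Vel\'azquez \cite{EV} constructed global measure
solutions and determined their long-time behavior. Staffilani and Tran
\cite[Theorem 3]{ST} treated a general class of convex dispersion relations. Their
theorem gives a global solution that conserves mass and energy. Under a hypothesis on
the support of $f_0$, it also gives
\begin{equation}\label{cascade}
\lim_{t\to\infty}\int_{|k|\le\mathfrak R}\omega(|k|)\,f(t,\dd k)=0
\qquad\text{for every }\mathfrak R>0 .
\end{equation}
The longest part of their proof shows that the support of the solution reaches every
point of $\mathbb R^3$. It uses a packing and covering lemma, a parametrization of the
resonant manifolds, and an induction on quantitative lower bounds.

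Our proof uses none of these tools. It rests on three observations.
\begin{itemize}
\item The convexity of $\omega$ gives a one-line bound on the kernel, which makes the
collision integrand bounded for every Lipschitz test function
(Lemma~\ref{Lemma:Kernel}). The conservation laws follow by dominated convergence.
\item It is enough to know that some mass comes close to the origin. If it never did,
the kernel would be bounded, and the support would contain an infinite decreasing
arithmetic progression of positive frequencies (Proposition~\ref{Propo:Support}).
\item An explicit Euler step preserves positivity, mass and energy once the kernel is
capped in terms of the step size. So no approximate equation has to be solved
(Proposition~\ref{Propo:Existence}).
\end{itemize}
The cascade then follows by testing the equation with an exponential and with a
piecewise linear function.

One clause of \cite{ST} has to be corrected. Solutions are defined there as elements of
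$C^1([0,\infty),L^1(\mathbb R^3))$, whereas the compactness argument that constructs
them yields weak limits, which are measures. The existence statement is false if that
definition is read literally: in Section~\ref{Sec:Notion} we give admissible data for
which every solution has an atom at the origin at all positive times. We therefore work
with measures, as in \cite{EV}. Every other assertion of the theorem is retained, and
our conclusions hold in particular for any solution that does lie in
$C^1([0,\infty),L^1(\mathbb R^3))$.

Several ingredients come from earlier work. The measure formulation is that of Lu
\cite{Lu04} and of \cite{EV}. The inequality for convex test functions
(Lemma~\ref{Lemma:Convex}) is due to Escobedo--Vel\'azquez \cite{EVN,EV} and Lu
\cite{Lu13} when $\omega=|k|^2$, and to \cite{ST} in general; we include its proof.
Combining it with a lower bound on the mass near the origin is the strategy of
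\cite{EV,ST}. The idea of generating new points of the support through the frequency
relation alone comes from \cite{EV}, and for $\omega=|k|^2$ we claim only a simpler
argument. The dyadic summation in Section~\ref{Sec:Notion} is in the spirit of the
condensation proofs in \cite{Lu13,CL,LL1}.

We mention some further results on \eqref{4wave} and its relatives. Local
well-posedness without radial symmetry is proved in \cite{GIT}, and condensation in
finite time for general dispersion relations is studied in \cite{ST2}. The energy
transfer for $\omega=|k|^2$ is examined further in \cite{KV}. Luo and Liu \cite{LL2}
treat quadratic dispersion with a frequency-dependent interaction coefficient, also with
Lipschitz test functions. Cascades for 3-wave and for mixed equations are obtained in
\cite{SoT,ST3}. For the derivation of \eqref{4wave} from the cubic Schr\"odinger
equation, see \cite{DH}.

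\section{The Settings}

We make two assumptions on $\omega:[0,\infty)\to[0,\infty)$.
\begin{itemize}
\item[(A1)] $\omega$ is convex and differentiable, $\omega(r)>0$ for $r>0$, and
$\omega(r)/r\to0$ as $r\to0$.
\item[(A2)] $\mho=r/\omega'(r)$ is nondecreasing on $(0,\infty)$.
\end{itemize}

\begin{remark}
The hypotheses of \cite{ST} consist of convexity, (A2), a power-law upper bound on
$\mho$, and the bounds $\omega\ge Cr^{\alpha}$ for all $r$ and
$\omega\le C'r^{\alpha'}$ for $r<1$, with $1<\alpha'\le\alpha\le2$. They imply (A1) and
(A2). Examples are $\omega=r^\alpha$ with $1<\alpha\le2$. Our assumptions also allow
$\omega=r\log(1+r)$.
\end{remark}

We use the frequency $\xi=\omega(|k|)$ as the variable and write $|k|=\kappa(\xi)$. The
function $\kappa$ is increasing and concave, it is $C^1$ on $(0,\infty)$, and
$\kappa(0)=0$. As a function of $\xi$, $\mho=\kappa\kappa'$ is positive, continuous and
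nondecreasing on $(0,\infty)$. By (A1),
\begin{equation}\label{theta}
\theta(\xi):=\frac{\xi}{\kappa(\xi)}\ \text{ is nondecreasing},\qquad
\theta(0+)=0,\qquad \mho(\xi)\le\frac{\kappa(\xi)^2}{\xi}.
\end{equation}
We identify a radial measure $f$ on $\mathbb R^3$ with its image $g$ on $[0,\infty)$
under $k\mapsto\omega(|k|)$. For a function $f$, this means
$\dd g=4\pi\kappa\mho f\,\dd\xi$. We write $\langle g,\phi\rangle=\int\phi\,\dd g$.
Narrow convergence is convergence against bounded continuous functions.

Given $(\xi_1,\xi_2,\xi_3)\in[0,\infty)^3$, we set $\xi_4=\xi_1+\xi_2-\xi_3$, and we
always denote by
\[
x\le y\le z
\]
the numbers $\xi_1,\xi_2,\xi_3$ in increasing order. Define
\begin{equation}\label{W}
W=\frac{\mho(\xi_4)}{2\kappa(y)\kappa(z)}
\min\Big\{1,\frac{\kappa(\xi_4)}{\kappa(x)}\Big\}
\qquad\text{if }\xi_4>0\text{ and }y>0,
\end{equation}
where the minimum is $1$ when $x=0$, and put $W=0$ otherwise. Finally, let
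\[
\Delta\phi=\phi(\xi_3)+\phi(\xi_4)-\phi(\xi_1)-\phi(\xi_2),\qquad K_\phi=W\Delta\phi,
\]
with $K_\phi=0$ wherever $W=0$. We show below that $K_\phi$ is the weak form of
$\mathcal Q$, and that it is bounded and continuous for $\phi\in C_c^1([0,\infty))$.

\begin{definition}\label{Def}
A global mild radial solution of \eqref{4wave} is a narrowly continuous family
$(f(t))_{t\ge0}$ of finite nonnegative radial measures, with $f(0)=f_0$, whose images
$g_t$ satisfy
\begin{equation}\label{mild}
\langle g_t,\phi\rangle=\langle g_0,\phi\rangle
+\int_0^t\dd s\iiint K_\phi\,\dd g_s^{\otimes3}
\end{equation}
for all $t\ge0$ and all $\phi\in C_c^1([0,\infty))$.
\end{definition}

Since $K_\phi$ is continuous, $t\mapsto\langle g_t,\phi\rangle$ is then of class $C^1$.
We can now state the result.

\begin{theorem}\label{Theorem:Main}
Assume {\rm(A1)} and {\rm(A2)}. Let $f_0\ge0$ be a radial function with
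\[
\int_{\mathbb R^3}f_0\,\dd k=\mathscr M<\infty,\qquad
\int_{\mathbb R^3}\omega f_0\,\dd k=\mathscr E<\infty .
\]
Then \eqref{4wave} has a global mild radial solution. Every such solution has mass
$\mathscr M$ and energy $\mathscr E$ at all times, satisfies \eqref{cascade}, and
converges narrowly to $\mathscr M\delta_0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
In \cite{ST}, \eqref{cascade} is obtained when the support of $f_0$ has an interior
point (for $\omega=|k|^2$), or has the origin as an interior point (for other
$\omega$). Theorem~\ref{Theorem:Main} needs neither condition.
\end{remark}

The case $\mathscr M=0$ is trivial, so we assume $\mathscr M>0$ from now on.

\subsection{The weak formulation of the collision operator}
We check that $K_\phi$ represents $\mathcal Q$. Let $f$ be radial, continuous and
compactly supported. Multiply $\mathcal Q[f]$ by $\phi(\omega_1)$ and integrate. By the
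symmetries $1\leftrightarrow2$, $3\leftrightarrow4$ and $(1,2)\leftrightarrow(3,4)$,
the result is the integral of $f_1f_2f_3\,\Delta\phi$ against the two delta functions.

Fix the lengths $r_j=|k_j|=\kappa(\xi_j)$ and let the directions be independent and
uniform. Then $|k_1+k_2|^2$ is uniformly distributed on an interval of length
$4r_1r_2$. Hence $p=k_1+k_2$ has density $(8\pi r_1r_2|p|)^{-1}$ on the shell
$|p|\in I_{12}:=[\,|r_1-r_2|,r_1+r_2]$, and likewise for $k_3+k_4$. Integrating the
product of the two densities, we find that the angular average of
$\delta(k_1+k_2-k_3-k_4)$ is
\[
\frac{|I_{12}\cap I_{34}|}{16\pi\,r_1r_2r_3r_4}.
\]
Suppose, by symmetry, that $\xi_1$ is the smallest of the four frequencies. Then $\xi_2$
is the largest, so $r_2-r_1\ge|r_3-r_4|$, and $r_1+r_2\le r_3+r_4$ because $\kappa$ is
concave. Thus $I_{12}\subset I_{34}$, and $|I_{12}\cap I_{34}|=2\min_jr_j$. The volume
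element in $k_4$ is $4\pi r_4\mho(\xi_4)\,\dd\xi_4$, so
\begin{equation}\label{weak}
\int_{\mathbb R^3}\mathcal Q[f]\,\phi(\omega)\,\dd k
=\iiint_{\xi_4>0}\frac{\mho(\xi_4)\min_jr_j}{2r_1r_2r_3}\,\Delta\phi\,\dd g^{\otimes3}
=\iiint K_\phi\,\dd g^{\otimes3}.
\end{equation}
Up to normalization, this is the weak form used in \cite{ST}.

\subsection{A bound on the kernel}

\begin{lemma}\label{Lemma:Kernel}
We have $0\le W\le1/y$, and $|K_\phi|\le2\Lip(\phi)$ for every Lipschitz function
$\phi$. If $\phi$ is also $C^1$, then $K_\phi$ is continuous on $[0,\infty)^3$.
\end{lemma}

\begin{proof}
For the bounds we may assume $\xi_4>0$ and $y>0$. Since $\xi_4\le2z$ and
$\kappa(2z)\le2\kappa(z)$, (A2) and \eqref{theta} give
\begin{equation}\label{Wbound}
W\le\frac{\mho(2z)}{2\kappa(y)\kappa(z)}\le\frac{\kappa(z)}{z\,\kappa(y)}
=\frac1y\,\frac{\theta(y)}{\theta(z)}\le\frac1y .
\end{equation}
Pairing the terms of $\Delta\phi$ in the two possible ways, we get
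\[
|\Delta\phi|\le2\Lip(\phi)\min\{|\xi_1-\xi_3|,|\xi_2-\xi_3|\}.
\]
This minimum is at most $y-x$ if $\xi_3$ is $x$ or $y$, and it equals $z-y<x$ if
$\xi_3=z$. In each case it is at most $y$. Therefore
\begin{equation}\label{Kbound}
|K_\phi|\le2\Lip(\phi)\,\frac{\theta(y)}{\theta(z)}\le2\Lip(\phi).
\end{equation}

On $\{y>0\}$, the function $W$ is locally bounded, and it is continuous except where
$x=\xi_4=0$. At such a point $\{\xi_1,\xi_2\}=\{\xi_3,\xi_4\}$, so $\Delta\phi=0$ and
$K_\phi$ is still continuous. At a point with $y=0<z$, continuity follows from
\eqref{Kbound} and $\theta(0+)=0$. Lastly, $K_\phi$ involves only the values of $\phi$
on $[0,2z]$, and it does not change when a linear function is subtracted from $\phi$.
Hence $|K_\phi|\le2\sup_{[0,2z]}|\phi'-\phi'(0)|$, which gives continuity at the origin.
\end{proof}

\begin{lemma}\label{Lemma:Conservation}
Every solution satisfies \eqref{mild} for all bounded Lipschitz $\phi$, and conserves
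mass and energy.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lemma:Kernel} and dominated convergence, \eqref{mild} passes to pointwise
limits of uniformly bounded, uniformly Lipschitz test functions. Every bounded Lipschitz
function is such a limit of functions in $C_c^1([0,\infty))$. Taking $\phi=1$ gives
conservation of mass. For $\phi=\min\{\xi,R\}$ we have $|K_\phi|\le2$, and $K_\phi=0$
when $2z\le R$. So the last term of \eqref{mild} tends to $0$ as $R\to\infty$, and
monotone convergence gives $\langle g_t,\xi\rangle=\langle g_0,\xi\rangle$.
\end{proof}

\section{The support of the solutions}

\begin{proposition}\label{Propo:Support}
Let $f_0$ be as in Theorem~\ref{Theorem:Main}. For every solution and every $a>0$, there
is a time $t\ge0$ with $g_t([0,a])>0$.
\end{proposition}

\begin{proof}
Suppose that $g_t([0,a])=0$ for all $t$. Then $W\le1/a$ on the support of
$g_t^{\otimes3}$. Put $\lambda=2\mathscr M^2/a$. For bounded Lipschitz $\phi\ge0$, the
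terms $-\phi(\xi_1)-\phi(\xi_2)$ contribute at least $-\lambda\langle g_t,\phi\rangle$
to the collision integral. Thus, for almost every $t$,
\begin{equation}\label{gain}
\frac{\dd}{\dd t}\Big(e^{\lambda t}\langle g_t,\phi\rangle\Big)
\ge e^{\lambda t}\iiint W\phi(\xi_4)\,\dd g_t^{\otimes3}\ge0 .
\end{equation}
Let $S=\bigcap_{t>0}\supp g_t\subset[a,\infty)$. We apply \eqref{gain} to the functions
$\phi=(\varepsilon-|\xi-q|)_+$, with $\varepsilon>0$ arbitrary.

Taking $q\in\supp g_0$ shows that $\supp g_0\subset S$. Next, let $p,p+h\in S$ with
$0<h<a$, and take $q=p-h>0$. The function $W\phi(\xi_4)$ is positive near $(p,p,p+h)$,
and this point lies in the support of $g_t^{\otimes3}$ for all $t>0$. Hence the integral
in \eqref{gain} is positive, and $\langle g_t,\phi\rangle>0$ for all $t>0$. We have
shown that
\[
p,\ p+h\in S\quad\Longrightarrow\quad p-h\in S\qquad(0<h<a).
\]
The measure $g_0$ is nonzero and has no atoms, so its support contains two points $p$
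and $p+h$ with $0<h<a$. By induction $p-nh\in S$ for every $n\ge0$, which contradicts
$S\subset[a,\infty)$.
\end{proof}

\section{Global existence}

\begin{proposition}\label{Propo:Existence}
Let $f_0$ be as in Theorem~\ref{Theorem:Main}. Then \eqref{4wave} has a global mild
radial solution.
\end{proposition}

\begin{proof}
{\it Step 1: The Euler scheme.}
For $n\ge1$, let $W_n=\min\{W,n/(2\mathscr M^2)\}$. Given a measure $\mu\ge0$ with mass
$\mathscr M$ and energy $\mathscr E$, define a finite measure $T_n\mu$ by
\[
\langle T_n\mu,\phi\rangle=\langle\mu,\phi\rangle
+\frac1n\iiint W_n\Delta\phi\,\dd\mu^{\otimes3}.
\]
If $\phi\ge0$, then $\Delta\phi\ge-\phi(\xi_1)-\phi(\xi_2)$, so the last term is at
least $-\langle\mu,\phi\rangle$. Hence $T_n\mu\ge0$. Since $\Delta1=\Delta\xi=0$, the
measure $T_n\mu$ again has mass $\mathscr M$ and energy $\mathscr E$. We may therefore
iterate and set $g^n_t=T_n^{\lfloor nt\rfloor}g_0$. Then
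\begin{equation}\label{Euler}
\langle g^n_t,\phi\rangle=\langle g_0,\phi\rangle
+\int_0^{\lfloor nt\rfloor/n}\dd s\iiint W_n\Delta\phi\,\dd(g^n_s)^{\otimes3}.
\end{equation}

{\it Step 2: Passage to the limit.}
The measures $g^n_t$ are tight, because $g^n_t((R,\infty))\le\mathscr E/R$. For bounded
Lipschitz $\phi$, Lemma~\ref{Lemma:Kernel} gives
\[
|\langle g^n_t-g^n_s,\phi\rangle|\le2\mathscr M^3\Lip(\phi)\big(|t-s|+1/n\big).
\]
Choose a subsequence that converges narrowly at all rational times. By this estimate it
converges narrowly at all times, and the limit $g_t$ is narrowly continuous.

Let $\phi\in C_c^1([0,\infty))$. The function $W_n\Delta\phi$ differs from $K_\phi$ only
where $y<2\mathscr M^2/n$, and there by at most $|K_\phi|$. Since $K_\phi$ is continuous
and vanishes on $\{y=0\}$, we have $W_n\Delta\phi\to K_\phi$ boundedly and locally
uniformly. By tightness, the inner integral in \eqref{Euler} converges to
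$\iiint K_\phi\,\dd g_s^{\otimes3}$ for each $s$. Dominated convergence in $s$ gives
\eqref{mild}.
\end{proof}

\section{Transfer of energy towards large values of wavenumbers}

Let $\bar K_\phi$ be the average of $K_\phi$ over the permutations of
$(\xi_1,\xi_2,\xi_3)$. It can replace $K_\phi$ in \eqref{mild}, and it vanishes when
$y=0$.

\begin{lemma}\label{Lemma:Convex}
If $\phi$ is convex, $y>0$ and $d=y-x$, then
\begin{equation}\label{convex}
\bar K_\phi\ge\frac{\mho(z)}{6\kappa(y)\kappa(z)}
\big[\phi(z+d)+\phi(z-d)-2\phi(z)\big]\ge0 .
\end{equation}
Consequently, for every solution, $\langle g_t,\phi\rangle$ is nondecreasing in $t$ when
$\phi$ is bounded, Lipschitz and convex. Moreover, for $0<2a<b$ and $0\le s\le t$,
\begin{gather}
g_t([0,a])\ge\tfrac12\,g_s([0,a/2]),\label{persist}\\
\int_0^\infty g_t([0,a])\,g_t([2a,b])^2\,\dd t
\le\frac{6e\,\mathscr M\,b^2\kappa(b)^2}{a^2\,\mho(2a)} .\label{dissip}
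\end{gather}
\end{lemma}

\begin{proof}
Since $K_\phi$ is symmetric in $\xi_1,\xi_2$, the quantity $3\bar K_\phi$ is the sum of
three terms, with $\xi_3=z$, $x$ and $y$. Of two pairs with the same sum, the outer pair
has the larger sum of values of $\phi$. So the first term is nonnegative, and the
brackets $\Delta\phi$ in the other two satisfy
\begin{align*}
A&=\phi(x)+\phi(z+d)-\phi(y)-\phi(z)\ge0,\\
B&=\phi(y)+\phi(z-d)-\phi(x)-\phi(z)\le0 .
\end{align*}
In these two terms $\xi_4=z\pm d\ge x$, so the minimum in \eqref{W} is $1$. (If $z-d=0$,
then $B=0$ and that term is absent.) By (A2),
\[
3\bar K_\phi\ge\frac{\mho(z+d)A+\mho(z-d)B}{2\kappa(y)\kappa(z)}
\ge\frac{\mho(z)(A+B)}{2\kappa(y)\kappa(z)} ,
\]
which is \eqref{convex}. The monotonicity follows from Lemma~\ref{Lemma:Conservation}.

For $\phi=(a-\xi)_+$, it gives
\[
a\,g_t([0,a])\ge\langle g_t,\phi\rangle\ge\langle g_s,\phi\rangle
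\ge\tfrac a2\,g_s([0,a/2]),
\]
which is \eqref{persist}. Now take $\phi=e^{-\xi/b}$. On $[0,a]\times[2a,b]^2$ we have
$d\ge a$ and $2a\le y\le z\le b$. The bracket in \eqref{convex} is then
$2e^{-z/b}(\cosh(d/b)-1)\ge a^2/(eb^2)$, so
$\bar K_\phi\ge a^2\mho(2a)/(6e\,b^2\kappa(b)^2)$ on this set. Elsewhere
$\bar K_\phi\ge0$. Since $0\le\langle g_t,\phi\rangle\le\mathscr M$, \eqref{dissip}
follows from \eqref{mild}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:Main}]
Existence is Proposition~\ref{Propo:Existence}, and the conservation laws are in
Lemma~\ref{Lemma:Conservation}. Take any solution, fix $\mathfrak R>0$, and set
\[
c=\omega(\mathfrak R),\qquad H(t)=\int\min\{\xi,c\}\,\dd g_t .
\]
By Lemma~\ref{Lemma:Convex}, $H$ is nonincreasing.

Let $0<2a<b$. By Proposition~\ref{Propo:Support} and \eqref{persist}, $g_t([0,a])$ is
bounded below by a positive constant for all large $t$. Then \eqref{dissip} forces
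$\liminf_{t\to\infty}g_t([2a,b])=0$. Splitting the integral at $2a$ and $b$, we have
\[
H(t)\le2a\mathscr M+c\,g_t([2a,b])+c\,\mathscr E/b .
\]
Hence $\lim_{t\to\infty}H(t)\le2a\mathscr M+c\,\mathscr E/b$. Letting $a\to0$ and
$b\to\infty$ shows that $H(t)\to0$.

The energy in $\{|k|\le\mathfrak R\}$ is at most $H(t)$, which proves \eqref{cascade}.
The mass outside this ball is at most $H(t)/c$. As $\mathfrak R$ is arbitrary, $f(t)$
converges narrowly to $\mathscr M\delta_0$.
\end{proof}

\section{On the notion of solution}\label{Sec:Notion}

This section is not used in the proof of Theorem~\ref{Theorem:Main}. It compares
Definition~\ref{Def} with \cite[Definition 1]{ST}. There, a solution is a nonnegative
radial $f\in C^1([0,\infty),L^1(\mathbb R^3))$ that satisfies the equation, integrated
in time, against $\psi(|k|)$ for all $\psi\in C_c^2([0,\infty))$. The collision term is
evaluated through \eqref{weak} or its symmetrization. We show that our definition
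includes these solutions and admits these test functions, and that $L^1$ cannot be kept.

\begin{proposition}
\leavevmode
\begin{itemize}
\item[(a)] A solution in the sense of \cite{ST} is a solution in the sense of
Definition~\ref{Def}.
\item[(b)] A solution in the sense of Definition~\ref{Def} satisfies \eqref{mild} for
$\phi=\psi\circ\kappa$, $\psi\in C_c^2([0,\infty))$, with the absolutely integrable
kernel $\bar K_\phi$ in place of $K_\phi$.
\item[(c)] Let $\omega=|k|^\alpha$ with $1<\alpha\le2$, and let
$f_0=|k|^{\alpha/4-3}\mathbf 1_{\{|k|\le1\}}$. These satisfy all the hypotheses of
\cite[Theorem 3]{ST}, but every solution has $g_t(\{0\})>0$ for all $t>0$. In
particular, no solution takes its values in $L^1(\mathbb R^3)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\phi\in C_c^1([0,\infty))$ be constant near $0$. Mollifying $\phi\circ\omega$
gives functions $\psi_n\in C_c^2([0,\infty))$ that are constant on a fixed neighborhood
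of $0$ and converge to $\phi\circ\omega$ in $C^1$. Since $\kappa'$ is bounded outside
any neighborhood of $0$, we have $\psi_n\circ\kappa\to\phi$ in $C^1$. The limiting
argument of Lemma~\ref{Lemma:Conservation} gives \eqref{mild} for this $\phi$. A second
application of it removes the condition near $0$.

(b) For large $C$, both $\psi(r)+Ce^{-r}$ and $Ce^{-r}$ are bounded, convex and
nonincreasing. Their compositions with the concave function $\kappa$ are convex. So it
suffices to treat a bounded, continuous, convex $\phi$ that is $C^1$ on $(0,\infty)$.
Let $\phi_\varepsilon$ equal $\phi$ on $[\varepsilon,\infty)$, and equal the tangent
line of $\phi$ at $\varepsilon$ on $[0,\varepsilon]$. These functions are bounded,
Lipschitz and convex, and they increase to $\phi$ as $\varepsilon\downarrow0$. For
$\varepsilon'<\varepsilon$, the difference $\phi_{\varepsilon'}-\phi_\varepsilon$ is
convex. By \eqref{convex}, $0\le\bar K_{\phi_\varepsilon}\uparrow\bar K_\phi$, and
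monotone convergence applies.

(c) The mass and energy of $f_0$ are finite, and its support is the unit ball. For
$0<a\le1$ we have $g_0([0,a])=(16\pi/\alpha)\,a^{1/4}$. So \eqref{persist} gives
$g_t([0,a])\ge a^{1/4}$ for all $t$. When $b=4a$, the right side of \eqref{dissip} is a
constant multiple of $a$. Hence
\[
\big\|g_t([2a,4a])\big\|_{L^2(\dd t)}\le Ca^{3/8},\qquad 0<a\le1 .
\]
Summing over dyadic intervals, we get $\|g_t((0,a])\|_{L^2(\dd t)}\le C'a^{3/8}$. Let
$N$ be the set of times at which $g_t(\{0\})=0$. On $N$ we have $g_t((0,a])\ge a^{1/4}$,
so its Lebesgue measure satisfies $|N|^{1/2}\le C'a^{1/8}$. Letting $a\to0$ gives
$|N|=0$. Finally, \eqref{persist} implies $g_t(\{0\})\ge\frac12g_s(\{0\})$ for $s\le t$,
so $N$ contains no positive time.
\end{proof}

\end{document}
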